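\documentclass{JHEP3}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\eq}[1]{Eq.~(\ref{eq:#1})}
\newcommand{\sect}[1]{Sec.~\ref{sec:#1}}
\newcommand{\appen}[1]{App.~\ref{sec:#1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\calN}{{\cal N}}
\newcommand{\calP}{{\cal P}}
\newcommand{\calJ}{{\cal J}}

\title{Screening length in plasma winds of arbitrary speed and direction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\abstract{
The screening length $L_s$ of a heavy quark-antiquark pair in a flowing holographic plasma depends on the angle $\theta$ between the pair and the flow. Natsuume and Okamura showed that, in the ultrarelativistic limit, $\theta=0$ is a local maximum and $\theta=\pi/2$ is a local minimum. We prove that $L_s$ decreases strictly on the whole range $0\le\theta\le\pi/2$, at every velocity, under simple conditions on the metric. The result covers screening Einstein-scalar black branes in five or more dimensions with an arbitrary potential, provided the string coupling does not decrease toward the horizon. It also covers their charged versions with $\mu n\le Ts/12$, R-charged black holes with arbitrary charges, and D$p$-branes. The ordering is not universal, however. We construct isotropic charged black branes which obey the null energy condition and have an arbitrarily small ratio $L_s(0)/L_s(\pi/2)$.
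}

\keywords{AdS/CFT correspondence, Black holes, Thermal field theory}

\begin{document}

\section{Introduction}

Heavy quarkonia are produced in motion relative to the quark-gluon plasma, so one would like to know how color screening depends on this motion. In the AdS/CFT correspondence \cite{Maldacena,GKP,Witten}, a quark-antiquark pair (dipole) is represented by a string hanging from the boundary. Liu, Rajagopal and Wiedemann placed this string in a boosted black hole and defined the screening length $L_s$ as the largest separation for which a connected solution exists \cite{LRW,LRW2}.%
\footnote{See Refs.~\cite{CGG,PSZ} for independent work on moving pairs.}
For the ${\cal N}=4$ plasma, they found numerically that $L_s$ is largest when the dipole is parallel to the wind ($\theta=0$) and smallest when it is perpendicular ($\theta=\pi/2$).

Since the gravity dual of QCD is unknown, it matters how far this behavior is independent of the background. The closest results we know of are the following.
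\begin{enumerate}
\item[(i)] Natsuume and Okamura \cite{NO}, using the formalism of Ref.~\cite{CNO}, proved that $\theta=0$ is a local maximum and $\theta=\pi/2$ is a local minimum. Their argument applies when the wind velocity $v$ tends to $1$, to second order in the angle around each endpoint, and to metrics whose fall-off exponent $\lambda$ (recalled in \sect{ultra}) is at most $1/2$.
\item[(ii)] At finite $v$, many individual backgrounds have been studied numerically; see, {\it e.g.}, Refs.~\cite{ASZ,LRS,ES}.
\item[(iii)] Recently, Zhu and Zhang \cite{ZZ} found $L_s(\pi/2)<L_s(0)$ numerically in an Einstein-Maxwell-dilaton model fitted to lattice data. They attributed this ordering to the causal structure of the boosted metric, independently of the warp factor, and they left open whether $L_s(\theta)$ is monotonic.
\end{enumerate}

In this paper, we treat all angles and all velocities analytically for general isotropic backgrounds. We find the following.
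\begin{enumerate}
\item Either of two conditions on the unboosted metric implies that $L_s(\theta)$ decreases strictly on $0\le\theta\le\pi/2$, for any $0<v<1$ (\sect{theta}).
\item The field equations enforce one of these conditions in Einstein-Maxwell-scalar theories in five or more dimensions, whatever the potential and the gauge coupling function (\sect{ems}). We need the string coupling not to decrease toward the horizon, and $\mu n\le Ts/12$. Here $\mu$, $n$, $T$ and $s$ are the chemical potential, charge density, temperature and entropy density.
\item The other condition holds for R-charged black holes with three arbitrary charges, down to extremality. It also holds for D$p$-branes and for Schwarzschild-AdS$_{d+1}$ (SAdS$_{d+1}$) black holes with $d\ge3$ (\sect{branes}).
\item In the ultrarelativistic limit, the local extrema of Ref.~\cite{NO} are global, and the restriction $\lambda\le1/2$ can be relaxed. For a small scaling exponent, the exact threshold is $\lambda=1$ (\sect{ultra}).
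\item At high density the ordering can be reversed. For any $v$, there are smooth, isotropic, asymptotically AdS$_5$ charged black branes with $L_s(0)/L_s(\pi/2)$ as small as one likes (\sect{reversal}). So the ordering does not follow from the causal structure, or from the null energy condition alone.
\end{enumerate}

Our starting point is taken from Ref.~\cite{NO}: we compare strings which have the same turning point. What is new is an exact formula for the change of the dipole length along such a family, together with estimates that fix its sign uniformly in the velocity and the angle.

The next section fixes the notation and the assumptions. In \sect{discussion}, we compare with earlier results and state what remains open. Elementary integrals and the R-charged computation are collected in the appendices.

\section{Setup}\label{sec:setup}

We write the unboosted string metric as
\begin{equation}
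ds^2=g(z)\left(-f\,dt^2+dx_i^2+\frac{dz^2}{f}\right)+\cdots~,\qquad f=1-h(z)~.
\end{equation}
The boundary is at $z=0$, the horizon is at $z=z_h$, and a prime denotes $d/dz$. The string sits at a point of any compact directions. The wind blows along $x_3$ with velocity $v=\tanh\eta$, where $0<v<1$, and $\gamma=\cosh\eta$. The dipole lies in the $(x_1,x_3)$-plane. Its length $L$ and its angle $\theta$ to the wind are measured in its rest frame.

For a string which is static in that frame, the Nambu-Goto action per unit time is proportional to the length of the string in the line element
\begin{equation}
d\hat s^2=A\left(dx_1^2+\frac{dz^2}{f}\right)+B\,dx_3^2~,
\label{eq:optical}
\end{equation}
where
\begin{equation}
B:=g^2f~,\qquad A:=kB~,\qquad k:=1-\kappa=\gamma^2\,\frac{f-v^2}{f}~,\qquad
\kappa:=\sinh^2\eta\;\frac{h}{f}~.
\label{eq:def-k}
\end{equation}
Let $z_v$ be the point where $f=v^2$, so that $k(z_v)=0$. We assume:
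\begin{enumerate}
\item[(a)] $g>0$ and $h$ are smooth for $0<z<z_h$, and $h$ rises from $0$ to $1$ with $h'>0$.
\item[(b)] Near the boundary, $zg'/g$ is bounded above by a negative constant.
\item[(c)] $B'<0$ for $0<z<z_v$.
\end{enumerate}
Assumption (b) says that $g$ diverges at least like a power. We will see shortly that (c) holds whenever $L_s(0)$ is finite.

A geodesic of \eq{optical} has two conserved momenta, $q=A\,dx_1/d\hat s$ and $p=B\,dx_3/d\hat s$, which we may take to be nonnegative. They are the integration constants of Refs.~\cite{CNO,NO}. The radial motion obeys
\begin{equation}
\frac{A}{f}\left(\frac{dz}{d\hat s}\right)^2=1-\frac{q^2}{A}-\frac{p^2}{B}=:D~.
\end{equation}
The string descends from the boundary to the turning point $z_c<z_v$, where $D=0$, and returns symmetrically. Its endpoints are separated by
\begin{align}
X_1&:=L\sin\theta=2q\int_0^{z_c}\frac{dz}{\sqrt{AfD}}~,\label{eq:X1}\\
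X_3&:=L\cos\theta=2p\int_0^{z_c}dz\,\sqrt{\frac{k}{BfD}}~.\label{eq:X3}
\end{align}
The screening length $L_s(\theta)$ is the supremum of $L$ over these solutions at fixed $v$ and $\theta$.%
\footnote{For $q=0$ and $p^2\le B(z_v)$, one may also consider strings which reach $z_v$ and are reflected there. Their length increases with $p$, and by Fatou's lemma it does not exceed the lower limit of \eq{X3} as $z_c\to z_v$. Including them does not change $L_s(0)$.}

Suppose that $B'$ had a first zero at some $z_0<z_v$. For $q=0$ and $z_c<z_0$, one would have $D\le{\rm const}\times(z_0-z)^2$ near $z_0$, and \eq{X3} would diverge as $z_c\to z_0$. Thus, (c) only excludes backgrounds in which the parallel dipole is not screened.

\section{$\theta$-dependence}\label{sec:theta}

Our conditions involve two combinations of the metric functions,
\begin{align}
W_\Lambda&:=g^2\,h^\Lambda f^{1-\Lambda}\;\propto\;B\,\kappa^\Lambda~,\label{eq:def-W}\\
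\Psi_b&:=g\,h'\,h^{-b}f^{b-1}\;\propto\;\sqrt{Bf}\;\kappa'\,\kappa^{-b}~,\label{eq:def-Psi}
\end{align}
and, for $b<1$, the number
\begin{equation}
S(\Lambda,b):=(2-b-\Lambda)\,I(2-b)-\left(1-b-\frac{\Lambda}{2}\right)I(1-b)~,
\label{eq:def-S}
\end{equation}
where
\begin{equation}
I(a):=\int_0^1\frac{u^{a-1}\,du}{\sqrt{1-u^\Lambda}}
=\frac{\sqrt\pi}{\Lambda}\,\frac{\Gamma(a/\Lambda)}{\Gamma(a/\Lambda+1/2)}~.
\end{equation}
In this section we prove the following statement.

\medskip
\noindent{\it Assume (a)--(c). Then $L_s(\theta)$ is strictly decreasing on $0\le\theta\le\pi/2$ if either of the following conditions holds for $0<z<z_v$.}
\begin{enumerate}
\item[(I)] {\it $W_\Lambda$ and $\Psi_b$ are nondecreasing in $z$, for some $1\le\Lambda\le2$ and $b<1$ with $S(\Lambda,b)\ge0$. For $\Lambda=1$, only the condition on $W_1$ is needed.}
\item[(II)] {\it $\Psi_{1/4}(z_2)\ge\frac{12}{13}\,\Psi_{1/4}(z_1)$ whenever $z_1<z_2$.}
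\end{enumerate}
Note that $S(2,0)=0$, so $(\Lambda,b)=(2,0)$ is allowed in (I). The velocity enters only through the interval. If a condition holds up to the horizon, the conclusion holds for every $v$ at which (c) is satisfied.

\subsection{Preliminaries}\label{sec:prelim}

We first trade $(p,q)$ for the turning point and one more parameter. A subscript $c$ denotes the value at $z_c$. The condition $D(z_c)=0$ is solved by
\begin{equation}
q^2=\sigma A_c~,\qquad p^2=(1-\sigma)B_c~,\qquad 0\le\sigma\le1~.
\end{equation}
Along the string, define
\begin{equation}
\beta:=\frac{B_c}{B}~,\qquad u:=\frac{\kappa}{\kappa_c}~,\qquad w:=1-u~,\qquad
j:=\frac{k}{k_c}=1+(J-1)\,w~,
\end{equation}
with $J:=1/k_c>1$. For $0<z<z_c$, the variables $\beta$, $u$ and $w$ lie in $(0,1)$, and $j>1$. In these variables,
\begin{equation}
D=1-\beta+\sigma\beta\left(1-\frac1j\right)~,\qquad\mbox{so that}\qquad
1-\beta\le D\le1-\frac{\beta}{j}<1~.
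\label{eq:D}
\end{equation}

Next, we introduce an average over the string:
\begin{equation}
\av{O}:=\frac1\calN\int_0^{z_c}dz\,\sqrt{\frac{\beta}{fjD}}\;O~,\qquad
\calN:=\int_0^{z_c}dz\,\sqrt{\frac{\beta}{fjD}}~.
\end{equation}
If $u$ is used as the integration variable, \eq{def-Psi} shows that, for any $b$,
\begin{equation}
\av{O}=(\mbox{positive constant})\times\int_0^1\frac{du\;u^{-b}}{\Psi_b}\,\frac{O}{\sqrt{jD}}~.
\label{eq:measure}
\end{equation}
Equations (\ref{eq:X1}) and (\ref{eq:X3}) become
\begin{equation}
X_1=2\sqrt\sigma\,\calN~,\qquad X_3=2\sqrt{(1-\sigma)k_c}\;\calN\av{j}~.
\label{eq:X-av}
\end{equation}

Now vary $\sigma$ at fixed $z_c$. By (c), $1-\beta$ has a simple zero at $z_c$. Hence $w/D$ is bounded uniformly in $\sigma$, all the averages below converge, and we may differentiate under the integral sign. From \eq{D},
\begin{equation}
\partial_\sigma\sqrt{\frac\sigma D}=\frac{1-\beta}{2\sqrt\sigma\,D^{3/2}}~,\qquad
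\partial_\sigma\sqrt{\frac{1-\sigma}{D}}=-\frac{1-\beta/j}{2\sqrt{1-\sigma}\,D^{3/2}}~.
\end{equation}
Define
\begin{equation}
P:=\av{\frac wD}~,\qquad Q:=\av{\frac{1-\beta}{D}}~.
\end{equation}
Equation (\ref{eq:D}) implies
\begin{equation}
P\ge\av{w}~,\qquad 0<Q\le1~.
\label{eq:PQ}
\end{equation}
Using $j-\beta=(J-1)w+(1-\beta)$ and $k_c(J-1)=\kappa_c$, one obtains
\begin{equation}
\partial_\sigma X_1^2=4\calN^2Q~,\qquad
\partial_\sigma X_3^2=-4\calN^2\Big[\kappa_c\av{j}P+\av{k}Q\Big]~.
\label{eq:dX}
\end{equation}
Since $\av{k}=1-\kappa_c\av{u}$, the sum is
\begin{equation}
\partial_\sigma L^2=-4\calN^2\kappa_c\,\Delta~,\qquad
\Delta:=\av{j}P-\av{u}Q~.
\label{eq:master}
\end{equation}
This formula is exact in $v$ and $\theta$.

\subsection{Reduction to a fixed turning point}\label{sec:reduction}

Here we show that $L_s(\theta)$ is strictly decreasing if $\Delta>0$ for all $z_c$ and $\sigma$. We do not assume that $L$ has a unique maximum as a function of the turning point.

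By \eq{dX}, $X_1$ increases strictly from zero and $X_3$ decreases strictly to zero as $\sigma$ runs from $0$ to $1$. So, for each $z_c$, the angle $\theta$ runs monotonically from $0$ to $\pi/2$, and the solutions can be labeled by $(z_c,\theta)$. Their length $\ell(z_c,\theta)$ is continuous, and
\begin{equation}
L_s(\theta)=\sup_{0<z_c<z_v}\ell(z_c,\theta)~,\qquad
\ell(z_c,\theta)\sin\theta\le\ell(z_c,\pi/2)=2\int_0^{z_c}\frac{dz}{\sqrt{f\,(A/A_c-1)}}~.
\end{equation}

The last integral vanishes at both ends of the range of $z_c$. For small $z_c$, (b) gives $A/A_c\ge(z_c/z)^a$ with some $a>0$, so the integral is $O(z_c)$. For $z_c\to z_v$, it is $O(\sqrt{A_c})$, because $A'<0$ on $(0,z_v]$ and $A(z_v)=0$. The supremum is therefore attained whenever $\theta>0$.

Let $0\le\theta_1<\theta_2\le\pi/2$, and let $z_*$ maximize $\ell(\,\cdot\,,\theta_2)$. If $\Delta>0$, \eq{master} gives
\begin{equation}
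L_s(\theta_2)=\ell(z_*,\theta_2)<\ell(z_*,\theta_1)\le L_s(\theta_1)~.
\end{equation}

It remains to prove $\Delta>0$. The strategy is the same for (I) and (II). We suppose $\Delta\le0$ and deduce that a single average is nonpositive. We then bound its integrand from below by a function of $u$ alone, whose integral can be done.

\subsection{Behavior under condition (I)}\label{sec:condI}

We show that (I) implies $\Delta>0$. Since $W_\Lambda$ is nondecreasing,
\begin{equation}
\beta\ge u^\Lambda=:\beta_0~.
\end{equation}
If $\Lambda=1$, this says $1-\beta\le w$. Then $Q\le P$ and $\Delta\ge(\av{j}-\av{u})P>0$, as required.

Let $1<\Lambda\le2$, and define
\begin{equation}
D_0:=1-\beta_0~,\qquad N:=\Lambda w-(1-\beta)~,\qquad N_0:=\Lambda w-D_0~.
\end{equation}
Bernoulli's inequality gives $N\ge N_0\ge0$. Suppose that $\Delta\le0$. Then
\begin{equation}
0\le\av{\frac ND}=\Lambda P-Q\le\frac{Q}{\av{j}}\Big(\Lambda\av{u}-\av{j}\Big)\le\Lambda\av{u}-\av{j}~.
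\end{equation}
In the last step, the bracket is nonnegative by the preceding inequalities, and $0<Q/\av{j}\le1$. Therefore
\begin{equation}
\av{\frac ND+j-\Lambda u}\le0~.
\label{eq:linearI}
\end{equation}

We claim that, at every point $0<u<1$,
\begin{equation}
H:=\frac{1}{\sqrt{jD}}\left(\frac ND+j-\Lambda u\right)>\Lambda F_\Lambda(u)~,\qquad
F_\Lambda(u):=\frac1{\sqrt{D_0}}\left(\frac{w}{D_0}-u\right)~.
\label{eq:pointI}
\end{equation}
Put $\xi:=jD$, so that $H=\xi^{-1/2}\left[(N/\xi+1)\,j-\Lambda u\right]$. There are two cases.

First, let $\xi\le D_0$. We have $j>1$. Also $N\ge\Lambda w-\xi$, because $1-\beta\le D\le\xi$. So
\begin{equation}
H>\frac{\Lambda}{\sqrt\xi}\left(\frac w\xi-u\right)~.
\end{equation}
The right-hand side decreases with $\xi$ for $\xi\le3w/u$, and $D_0\le\Lambda w<3w/u$. It is therefore at least its value at $\xi=D_0$, which is $\Lambda F_\Lambda$.

Second, let $\xi>D_0$. Equation (\ref{eq:D}) gives $j\ge\xi+\beta\ge\xi+\beta_0$. Together with $N\ge N_0$, this yields
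\begin{equation}
H\ge H_0(\xi):=\xi^{1/2}+(N_0+\beta_0-\Lambda u)\,\xi^{-1/2}+N_0\beta_0\,\xi^{-3/2}~,
\end{equation}
and $H_0(D_0)=\Lambda F_\Lambda$. For $\xi>D_0$,
\begin{align}
2\xi^{3/2}\,\frac{dH_0}{d\xi}
&=\xi-(N_0+\beta_0-\Lambda u)-\frac{3N_0\beta_0}{\xi}\nonumber\\
&>2+\Lambda u-\Lambda w-\frac{3\Lambda w\beta_0}{D_0}\nonumber\\
&\ge(\Lambda-1)\,u+(2-\Lambda)\,w\;\ge\;0~.
\end{align}
The second line is the first line evaluated at $\xi=D_0$. The third line uses $\Lambda w\beta_0\le uD_0$, which is Bernoulli's inequality $u^{-\Lambda}-1\ge\Lambda(u^{-1}-1)$. Hence $H_0(\xi)>H_0(D_0)$, and \eq{pointI} is proved.

The sign of $F_\Lambda$ is that of $1-2u+u^{\Lambda+1}$. This convex function is positive at $u=0$, and it vanishes at $u=1$ with positive slope. So $F_\Lambda$ changes sign once, from positive to negative, at some $u_0\in(0,1)$. Since $\Psi_b$ is nondecreasing,
\begin{equation}
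\int_0^1\frac{du\;u^{-b}}{\Psi_b}\,H>\frac{\Lambda}{\Psi_b(u_0)}\int_0^1du\;u^{-b}F_\Lambda
=\frac{2\,S(\Lambda,b)}{\Psi_b(u_0)}\ge0~,
\end{equation}
where we used \eq{intF}. In view of \eq{measure}, this contradicts \eq{linearI}. Thus, $\Delta>0$.

\subsection{Behavior under condition (II)}\label{sec:condII}

We show that (II) implies $\Delta>0$. No lower bound on $\beta$ is used, which is what will allow an arbitrary scalar potential.

Suppose again that $\Delta\le0$, and put $Y:=\sqrt J>1$. By \eq{PQ},
\begin{equation}
\av{w}\le P\le\frac{\av{u}}{\av{j}}=R\big(\av{w}\big)~,\qquad
R(x):=\frac{1-x}{1+(Y^2-1)x}~.
\end{equation}
The function $R$ is decreasing and has the fixed point $x=1/(1+Y)$. Hence $\av{w}\le1/(1+Y)$. It is also convex, so between $0$ and the fixed point it lies below its chord $1-Yx$. Therefore
\begin{equation}
\av{\frac wD+Yw-1}\le0~.
\label{eq:linearII}
\end{equation}

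The role of $F_\Lambda$ is now played by
\begin{equation}
F_\infty(u):=\min_{0<x\le1}\frac1{\sqrt x}\left(\frac wx-u\right)=
\begin{cases}
1-2u~, & u\le3/4~,\\[1mm]
-\dfrac{2}{3\sqrt3}\,\dfrac{u^{3/2}}{\sqrt w}~, & u\ge3/4~.
\end{cases}
\label{eq:Finf}
\end{equation}
(The minimum is at $x=\min(1,3w/u)$.) We claim that, at every point $0<u<1$,
\begin{equation}
\frac1{\sqrt{jD}}\left(\frac wD+Yw-1\right)>F_\infty(u)~.
\label{eq:pointII}
\end{equation}
Let $E:=2w-1-F_\infty$. Taking $x=1$ in \eq{Finf} shows that $E\ge0$. Since $D<1$,
\begin{equation}
\frac1{\sqrt D}\left(\frac wD+Yw-1\right)\ge F_\infty+(Y-1)w=(1+Y)w-1-E~.
\end{equation}
Since $j>1$, the left-hand side of \eq{pointII} is then at least
\begin{equation}
\frac{(1+Y)w-1}{\sqrt{1+(Y^2-1)w}}-E~.
\end{equation}
At $Y=1$ this expression equals $F_\infty$. Its derivative with respect to $Y$ at fixed $u$ is $(1+Y)\,uw/j^{3/2}>0$. This proves \eq{pointII}.

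The function $F_\infty$ is positive for $u<1/2$ and negative for $u>1/2$. In \appen{formulae} we show that
\begin{equation}
C_+:=\int_0^{1/2}du\;u^{-1/4}F_\infty~,\qquad
C_-:=-\int_{1/2}^1du\;u^{-1/4}F_\infty
\label{eq:def-C}
\end{equation}
satisfy $12\,C_+>13\,C_-$. Let $\Psi_*$ be the supremum of $\Psi_{1/4}$ over $u<1/2$. By (II), $\Psi_*$ is finite and $\Psi_{1/4}\ge\frac{12}{13}\Psi_*$ for $u>1/2$. So
\begin{equation}
\int_0^1\frac{du\;u^{-1/4}}{\Psi_{1/4}}\,F_\infty\ge\frac1{\Psi_*}\left(C_+-\frac{13}{12}\,C_-\right)>0~.
\end{equation}
With Eqs.~(\ref{eq:measure}) and (\ref{eq:pointII}), this contradicts \eq{linearII}. Thus, $\Delta>0$, and the statement at the beginning of this section is proved.

\section{Examples}\label{sec:examples}

\subsection{Einstein-Maxwell-scalar theories}\label{sec:ems}

Consider the action
\begin{equation}
\frac1{16\pi G_N}\int d^{d+1}x\,\sqrt{-g_E}\left[{\cal R}-\frac12\,G_{IJ}(\phi)\,\partial\phi^I\!\cdot\partial\phi^J-V(\phi)-\frac14\,Z(\phi)F_{\mu\nu}F^{\mu\nu}\right]
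\label{eq:action}
\end{equation}
with $d\ge4$. The functions $G_{IJ}$ and $Z$ are positive, and $V$ is arbitrary. Take a black brane with $T>0$,
\begin{equation}
ds_E^2=\frac{1}{\zeta(z)^2}\left(-f\,dt^2+dx_i^2+\frac{dz^2}f\right)~,\qquad \zeta(0)=0~,\quad f(0)=1~,
\end{equation}
whose electric potential $\Phi(z)$ satisfies $\Phi(0)=\mu$ and $\Phi(z_h)=0$. The string metric is $e^{\chi(z)}ds_E^2$, so that $g=e^\chi/\zeta^2$. Here $\chi$ is a positive multiple of the dilaton, or $\chi=0$ if the string couples to the Einstein metric. We show the following.

\medskip
\noindent{\it Suppose that $\chi'\ge0$ and that (b) and (c) hold. If $\mu n\le Ts/12$, and in particular if the plasma is neutral, then $L_s(\theta)$ is strictly decreasing, with no further restriction on $v$. At any density, the same is true for $v$ sufficiently close to $1$.}
\medskip

\noindent For $\chi=0$, assumptions (b) and (c) are automatic, by the convexity of $\zeta$ below.

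Put $c(z):=h'/\zeta^{d-1}$ and $\rho:=16\pi G_N\,n$. The Maxwell equation and the two null components of the Einstein equations are (see, {\it e.g.}, Ref.~\cite{DGR} for $d=4$)
\begin{equation}
Z\,\Phi'=-\rho\,\zeta^{d-3}~,\qquad
\frac{\zeta''}{\zeta}=\frac{G_{IJ}\,\phi^{I\prime}\phi^{J\prime}}{2(d-1)}~,\qquad
c'=\rho\,\Phi'=-\frac{\rho^2\zeta^{d-3}}{Z}~.
\label{eq:einstein}
\end{equation}
The potential does not appear. The resulting inequalities $\zeta''\ge0$ and $c'\le0$ express the null energy condition; the first is familiar from the holographic c-theorem \cite{FGPW}. Since $\zeta$ is positive, convex and zero at the boundary, $\zeta'\ge\zeta/z>0$.

From $4\pi T=h'(z_h)$ and $s=\zeta(z_h)^{1-d}/4G_N$, one finds
\begin{equation}
c(z_h)=16\pi G_N\,Ts~,\qquad c(0)=16\pi G_N\,(Ts+\mu n)~.
\end{equation}
In particular $c>0$, so (a) holds.

Now regard $h$ as a function of $\zeta^d$. Its slope is proportional to $c/\zeta'$, which is nonincreasing, and it vanishes at the origin. Hence $\zeta^d/h$ is nondecreasing. In
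\begin{equation}
\Psi_{1/4}=c\times e^\chi\;\zeta^{3(d-4)/4}\left(\frac{\zeta^d}{h}\right)^{1/4}f^{-3/4}~,
\end{equation}
every factor except $c$ is therefore nondecreasing. For $z_1<z_2<z_v$, it follows that
\begin{equation}
\frac{\Psi_{1/4}(z_2)}{\Psi_{1/4}(z_1)}\ge\frac{c(z_v)}{c(0)}\ge\frac{Ts}{Ts+\mu n}~.
\end{equation}
Thus, (II) holds if $\mu n\le Ts/12$. It also holds at any density when $v$ is close to $1$, because then $z_v\to0$ and $c(z_v)/c(0)\to1$.

\subsection{D$p$-branes, SAdS and R-charged black holes}\label{sec:branes}

{\it For each of the following backgrounds, $L_s(\theta)$ is strictly decreasing at every $0<v<1$.} In all of them $g$ decreases with $z$ and diverges like a power at the boundary, so (b) and (c) hold.
\begin{itemize}
\item The D$p$-brane with $p=2,3,4$. In the usual radial coordinate, $g^2\propto r^{7-p}$ and $h\propto r^{p-7}$. So $W_1=g^2h$ is constant, and (I) holds with $\Lambda=1$.
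\item SAdS$_{d+1}$ with $d\ge3$. Here $g=z^{-2}$ and $h=(z/z_h)^d$. For $d\ge4$, $W_1\propto z^{d-4}$ is nondecreasing. The case $d=3$ lies outside the class of Ref.~\cite{NO}. There $W_2\propto z^2/f$ and $\Psi_0\propto1/f$, so (I) holds with $(\Lambda,b)=(2,0)$.
\item The five-dimensional R-charged black holes \cite{BCS} used in Refs.~\cite{CNO,NO}, with any three charges. They include the Reissner-Nordstr\"om-AdS$_5$ black hole down to $T=0$. At nonzero charge $W_1$ is decreasing, so the short argument for $\Lambda=1$ does not apply. We show in \appen{rcharged} that (I) holds with $(\Lambda,b)=(2,0)$.
\end{itemize}

\subsection{The ultrarelativistic limit}\label{sec:ultra}

References~\cite{CNO,NO} consider metrics with $g\sim r^{\sigma_x}$, $g_{rr}\sim r^{-\sigma_r}$ and $h\sim r^{-\sigma_h}$ at large $r$. The exponents that matter are
\begin{equation}
\lambda:=\frac{\sigma_x}{\sigma_h}>0~,\qquad \nu:=\frac{\sigma_x+\sigma_r-2}{2\sigma_h}>0~,
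\end{equation}
and $L_s\propto(1-v^2)^\nu$ as $v\to1$. The leading term is computed from \eq{optical} with
\begin{equation}
f=1~,\qquad\kappa=(z/z_v)^{1/\nu}~,\qquad B\propto\kappa^{-2\lambda}~.
\end{equation}
In this subsection, $L_s$ denotes this leading term. Section~\ref{sec:theta} used only the line element (\ref{eq:optical}), so it applies with $W_\Lambda\propto\kappa^{\Lambda-2\lambda}$ and $\Psi_b\propto\kappa^{1-\lambda-\nu-b}$. Choose in turn $\Lambda=1$, $(\Lambda,b)=(2,0)$ and $(\Lambda,b)=(2\lambda,1-\lambda-\nu)$ in (I). We find that {\it $L_s(\theta)$ is strictly decreasing in each of the following cases:}
\begin{enumerate}
\item $\lambda\le1/2$. This is the class of Ref.~\cite{NO}, which includes the Klebanov-Tseytlin geometry.
\item $\lambda+\nu\le1$.
\item $1/2<\lambda\le1$ and $(1+\nu-\lambda)\,I(1+\lambda+\nu)\ge\nu\,I(\lambda+\nu)$, where $\Lambda=2\lambda$ in $I$.
\end{enumerate}

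The second case covers any $\lambda<1$ when $\nu$ is small. This threshold is sharp: {\it if $\lambda>1$, then $L_s(0)<L_s(\pi/2)$ for all sufficiently small $\nu$.}

To see this, fix $\lambda>1$. Then $1-\beta=1-u^{2\lambda}\ge w$, so both $j$ and $D/(1-\beta)$ lie between $1$ and $J$. As $\kappa_c\to0$ we have $J\to1$, and \eq{intF} gives
\begin{equation}
\Delta\;\to\;\frac{1}{I(\lambda+\nu)}\int_0^1du\;u^{\lambda+\nu-1}F_{2\lambda}
=\frac{S(2\lambda,1-\lambda-\nu)}{\lambda\,I(\lambda+\nu)}~,
\end{equation}
uniformly in $\sigma$ and in $0<\nu\le1$. As $\nu\to0$, the numerator tends to $(1-\lambda)I(1+\lambda)<0$. So there is a $\kappa_0\in(0,1)$ such that $\Delta<0$ for all $\sigma$, all $\kappa_c<\kappa_0$ and all small $\nu$.

On the other hand,
\begin{equation}
\ell(z_c,0)=2\nu z_v\,\kappa_c^\nu\,\calJ(\kappa_c,\nu)~,\qquad
\calJ(\kappa_c,\nu):=\int_0^1du\;u^{\lambda+\nu-1}\sqrt{\frac{1-\kappa_cu}{1-u^{2\lambda}}}~.
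\end{equation}
The function $\calJ$ is continuous on $[0,1]^2$ and strictly decreasing in $\kappa_c$. For small $\nu$, we therefore have $(\kappa_0/2)^\nu\calJ(\kappa_0/2,\nu)>\calJ(\kappa_0,\nu)$. Hence $L_s(0)$ is attained at a turning point with $0<\kappa_c<\kappa_0$. At that turning point, \eq{master} gives $L_s(0)=\ell(z_c,0)<\ell(z_c,\pi/2)\le L_s(\pi/2)$.

\subsection{Reversal at high density}\label{sec:reversal}

The power laws just considered were not required to solve field equations. We now show that the ordering can also be reversed in an actual solution.

\medskip
\noindent{\it For any $0<v<1$ and any $\varepsilon>0$, there is an action of the form (\ref{eq:action}), with $d=4$ and one scalar, which has a smooth asymptotically AdS$_5$ black brane with $T>0$ and $L_s(0)<\varepsilon\,L_s(\pi/2)$ for $\chi=0$.}
\medskip

We use the potential reconstruction method (see, {\it e.g.}, Ref.~\cite{CHL}). Take $0<\delta<1-v^2$ and $K>0$. With a canonical scalar, set
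\begin{equation}
\zeta=\sinh z~,\qquad\phi=\sqrt6\,z~,\qquad
Z=\exp\left[K\left(\cosh\frac{\phi}{\sqrt6}-1\right)\right]~,
\end{equation}
\begin{equation}
c(z)=\frac{\delta}{U(1)}+\frac{c_1}{Z}~,\qquad\rho^2=Kc_1~,\qquad U(z):=\int_0^z\zeta^3\,d\tilde z~.
\end{equation}
The constant $c_1>0$ is fixed by $c_1\int_0^\infty\zeta^3Z^{-1}dz=1-v^2-\delta$. These functions solve \eq{einstein}. Integrating $f'=-c\,\zeta^3$ gives
\begin{equation}
f=v^2+\delta\left(1-\frac{U(z)}{U(1)}\right)+f_K(z)~,\qquad
f_K(z):=c_1\int_z^\infty\frac{\zeta^3}{Z}\,d\tilde z~.
\label{eq:plateau}
\end{equation}
The function $f$ decreases from $1$ to $-\infty$ with $f'<0$, so there is a nondegenerate horizon.

The remaining Einstein equation is the radial constraint
\begin{equation}
V=-f\left(12\,\zeta'^2-3\,\zeta^2\right)+3\,\zeta\zeta'f'-\frac{\rho^2\zeta^6}{2Z}~,
\end{equation}
which we take as the definition of $V(\phi)$. It is a smooth even function, with $V=-12-\frac32\phi^2+O(\phi^4)$. Since $\phi'\ne0$, the scalar equation follows from the Bianchi identity. We thus have an exact solution, and it obeys the null energy condition and (a)--(c).

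Now let $K\to\infty$ at fixed $\delta$. The weight $\zeta^3/Z$ concentrates at $z=0$, so $f_K(z)\to0$ for each $z>0$. In particular, $1<z_v<2$ for large $K$.

Consider first the parallel dipole. Since $\zeta/z$ increases and $f$ decreases, $\beta\le(z/z_c)^4$. Also $f\ge v^2$ on the string. So \eq{X3} gives
\begin{equation}
\ell(z_c,0)\le\frac{2z_c}{v}\int_0^1\frac{t^2\,dt}{\sqrt{1-t^4}}\,\sqrt{k(z_ct)}~,
\qquad\mbox{where}\quad\int_0^1\frac{t^2\,dt}{\sqrt{1-t^4}}<1~.
\end{equation}
Fix $0<z_1<1$. For $z_c\le z_1$, the right-hand side is at most $2z_1/v$. For $z_c\ge z_1$, Eqs.~(\ref{eq:def-k}) and (\ref{eq:plateau}) give
\begin{equation}
k(z_ct)\le k(z_1t)\le\min\left\{1,\;\frac{\gamma^2}{v^2}\big[\delta+f_K(z_1t)\big]\right\}~.
\end{equation}
This bound does not depend on $z_c$. Using dominated convergence and then letting $z_1\to0$, we obtain
\begin{equation}
\limsup_{K\to\infty}L_s(0)\le\frac{4\gamma}{v^2}\sqrt\delta~.
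\end{equation}

For the perpendicular dipole, take $z_c=1/2$ and keep only the range $1/4<z<1/2$ in \eq{X1}. Since $f,D\le1$ and $A$ is decreasing,
\begin{equation}
L_s(\pi/2)\ge\frac12\sqrt{\frac{A(1/2)}{A(1/4)}}~,\qquad A=\gamma^2\,\frac{f-v^2}{\zeta^4}~.
\end{equation}
The inequality $\sinh(z/2)\le\frac12\sinh z$ implies $U(1/2)\le U(1)/16$. Then \eq{plateau} gives
\begin{equation}
\liminf_{K\to\infty}L_s(\pi/2)\ge\frac{\sqrt{15/16}}{8\cosh^2(1/4)}>\frac1{10}~,
\end{equation}
independently of $\delta$. Therefore
\begin{equation}
\limsup_{K\to\infty}\frac{L_s(0)}{L_s(\pi/2)}\le\frac{40\gamma}{v^2}\sqrt\delta~.
\end{equation}
Choosing $\delta$ small and then $K$ large proves the statement.

\section{Discussion}\label{sec:discussion}

\subsection{Comparison with earlier results}

The local expansion of Ref.~\cite{NO} provides a check of \eq{master}. Take the ultrarelativistic limit with $\lambda=1/2$, and set $\sigma=1$. Then $\beta=u$ and $D=Jw/j$, so $P=Q=\av{k}$ and $\Delta=J\av{w}\av{k}$. Near $\sigma=1$, \eq{X-av} gives $(\pi/2-\theta)^2\simeq(1-\sigma)J\av{k}^2$. Hence
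\begin{equation}
\frac{\ell(z_c,\theta)}{\ell(z_c,\pi/2)}\simeq1+\frac{\kappa_c\av{w}}{2\av{k}}\left(\frac\pi2-\theta\right)^2~.
\end{equation}
The weight of the average is $u^{\nu-1/2}w^{-1/2}$, so $\av{w}=1/(2\nu+2)$. The length $\ell(z_c,\pi/2)\propto\kappa_c^\nu\sqrt{1-\kappa_c}$ is largest at $\kappa_c=2\nu/(2\nu+1)$, where $\av{k}=1/(\nu+1)$. The coefficient becomes $\nu/[2(2\nu+1)]$, which is the value found in Ref.~\cite{NO}.

The lattice-calibrated backgrounds of Ref.~\cite{ZZ} belong to the class of \sect{ems}, with $\chi=2\phi/\sqrt6$ and $\phi'\ge0$. Whenever $L_s(0)$ is finite and $\mu n\le Ts/12$, our result excludes the nonmonotonic behavior left open there, for any values of the fitted parameters.

Plasmas with an intrinsic anisotropy are known to have a different orientation dependence \cite{CFMT}. The reversal of \sect{reversal} occurs in an isotropic plasma, where the wind is the only preferred direction.

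\subsection{Origin of the reversal}

The reversal has a simple interpretation. Over a range of $z$ in which $k$ is roughly constant, \eq{optical} is made isotropic by the rescaling $x_3=\sqrt k\,\tilde x_3$. So separations along the wind are shortened by $\sqrt k$. By \eq{def-k}, this factor is the ratio of the Lorentz contraction for the local speed of light $\sqrt f$ to the one at the boundary.

In a neutral plasma, $h'\propto\zeta^{d-1}$ grows with depth, so $f$ cannot level off. Electric flux allows $c$ to drop, and $f$ can then form a plateau just above $v^2$, as in \eq{plateau}. The model for this profile is the charged domain wall of Gubser and Rocha, which has a reduced speed of light in the infrared \cite{GR}.

If one keeps a background of \sect{reversal} fixed and raises the wind velocity toward $1$, the usual ordering is restored, by \sect{ems}. Thus, in a dense plasma, the ultrarelativistic limit can give the wrong sign for the anisotropy at moderate velocities.

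\subsection{Remaining questions}

Conditions (I) and (II) are sufficient, and we do not claim that they are necessary. Section~\ref{sec:reversal} shows that the restriction on the density in \sect{ems} cannot be dropped, but we have not determined the best constant in place of $1/12$. The actions in \sect{reversal} are bottom-up models which depend on $v$, $\delta$ and $K$, and we have not examined the stability of these black branes. It would be interesting to know whether the reversal occurs in a stable solution of string theory.

\appendix

\section{Integrals used in Sec.~3}\label{sec:formulae}

\begin{itemize}
\item The integral of $F_\Lambda$. For any $\Lambda>0$ and $a>0$, with $D_0=1-u^\Lambda$,
\begin{equation}
\frac{d}{du}\,\frac{u^a}{\sqrt{D_0}}=\left(a-\frac\Lambda2\right)\frac{u^{a-1}}{\sqrt{D_0}}+\frac\Lambda2\,\frac{u^{a-1}}{D_0^{3/2}}~.
\end{equation}
Subtract the same identity with $a\to a+1$ and integrate. The boundary term $u^aw/\sqrt{D_0}$ vanishes at both ends, so
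\begin{equation}
\frac\Lambda2\int_0^1du\,\frac{u^{a-1}w}{D_0^{3/2}}
=\left(a+1-\frac\Lambda2\right)I(a+1)-\left(a-\frac\Lambda2\right)I(a)~.
\end{equation}
The second term of $F_\Lambda$ contributes $-I(a+1)$ to $\int_0^1du\,u^{a-1}F_\Lambda$. Setting $a=1-b$, we get
\begin{equation}
\int_0^1du\;u^{-b}F_\Lambda(u)=\frac2\Lambda\,S(\Lambda,b)~.
\label{eq:intF}
\end{equation}

\item The constants $C_\pm$ in \eq{def-C}. Direct integration gives
\begin{equation}
C_+=\frac{16}{21}\,2^{-3/4}<0.454~,\qquad
\int_0^{3/4}du\;u^{-1/4}(1-2u)=\frac{10}{21}\left(\frac34\right)^{3/4}>0.383~.
\end{equation}
For the remaining range, $(1-w)^{5/4}\le(1-w)(1-w/4)$ gives
\begin{equation}
-\int_{3/4}^1du\;u^{-1/4}F_\infty=\frac{2}{3\sqrt3}\int_0^{1/4}dw\,\frac{(1-w)^{5/4}}{\sqrt w}
\le\frac{2}{3\sqrt3}\cdot\frac{863}{960}<0.347~.
\end{equation}
Hence $C_+-C_->0.036>C_+/13$, which is $12\,C_+>13\,C_-$.
\end{itemize}

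\section{R-charged example}\label{sec:rcharged}

We verify (a) and condition (I) with $(\Lambda,b)=(2,0)$. In units of the AdS radius, the metric is \cite{BCS}
\begin{equation}
ds^2=r^2{\cal H}^{1/3}\left(-f\,dt^2+dx_i^2\right)+\frac{dr^2}{r^2{\cal H}^{2/3}f}~,\qquad
f=1-\frac{M}{r^4{\cal H}}~,\qquad{\cal H}=\prod_{i=1}^3\left(1+\frac{a_i}{r^2}\right)~,
\end{equation}
with charge parameters $a_i\ge0$. In terms of $x:=r^2$ and $\calP:=\prod_i(x+a_i)$,
\begin{equation}
g=\calP^{1/3}~,\qquad h=\frac{Mx}{\calP}~,\qquad dz=-\frac{dx}{2\sqrt\calP}~.
\end{equation}
Since $z$ decreases with $x$, we have to show that $W_2$ and $\Psi_0$ are nonincreasing in $x$.

The horizon $x_+>0$ is the largest root of the cubic $\calP-Mx$. This cubic is nonnegative at $x=0$, so it also has a root $x\le0$, and all its roots are real. Their sum is $-\sum_ia_i$ and their product is $-a_1a_2a_3$. Hence
\begin{equation}
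\calP-Mx=(x-x_+)(x-x_-)(x+x_0)~,\qquad0\le x_-\le x_+~,\qquad x_0=x_++x_-+\sum_ia_i~.
\end{equation}
For $x>x_+$, define
\begin{equation}
\Sigma:=\frac{d\ln\calP}{d\ln x}=\sum_i\frac{x}{x+a_i}~,\qquad y:=\frac{x}{x+x_0}~,
\end{equation}
and
\begin{equation}
\tau:=\frac{\Sigma-1}{f}=\frac{d}{d\ln x}\ln\frac{\calP-Mx}{x}
=\frac{x}{x-x_+}+\frac{x}{x-x_-}+y-1~.
\end{equation}
The first two terms in the last expression are nonincreasing and at least $1$. Therefore
\begin{equation}
\tau\ge1+y~,\qquad\frac{d\tau}{d\ln x}\le y(1-y)~.
\end{equation}
It follows that $\Sigma=1+f\tau>1$. Since $d\ln h/d\ln x=1-\Sigma$, this proves (a). Also $\Sigma\ge3y$, because $x_0\ge a_i$.

Using $d\ln f/d\ln x=\tau-(\Sigma-1)$, we find
\begin{equation}
\frac{d\ln W_2}{d\ln x}=1-\frac\Sigma3-\tau<0~.
\end{equation}
Next, $h'=2M(\Sigma-1)/\sqrt\calP$, so $\Psi_0=2M\,\tau\,\calP^{-1/6}$ and
\begin{equation}
\frac{d\ln\Psi_0}{d\ln x}\le\frac{y(1-y)}{1+y}-\frac{\max(1,3y)}{6}~.
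\end{equation}
For $y\le1/3$, the right-hand side equals $-(1-2y)(1-3y)/[6(1+y)]\le0$. For $y\ge1/3$, it equals $y(1-3y)/[2(1+y)]\le0$. Thus, (I) holds for all charges, including the extremal case $x_-=x_+$.

\begin{thebibliography}{99}

\bibitem{Maldacena}
J.~M.~Maldacena, ``The large N limit of superconformal field theories and supergravity,'' Adv.\ Theor.\ Math.\ Phys.\ {\bf 2} (1998) 231 [arXiv:hep-th/9711200].

\bibitem{GKP}
S.~S.~Gubser, I.~R.~Klebanov and A.~M.~Polyakov, ``Gauge theory correlators from non-critical string theory,'' Phys.\ Lett.\ B {\bf 428} (1998) 105 [arXiv:hep-th/9802109].

\bibitem{Witten}
E.~Witten, ``Anti-de Sitter space and holography,'' Adv.\ Theor.\ Math.\ Phys.\ {\bf 2} (1998) 253 [arXiv:hep-th/9802150].

\bibitem{LRW}
H.~Liu, K.~Rajagopal and U.~A.~Wiedemann, ``An AdS/CFT calculation of screening in a hot wind,'' Phys.\ Rev.\ Lett.\ {\bf 98} (2007) 182301 [arXiv:hep-ph/0607062].

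\bibitem{LRW2}
H.~Liu, K.~Rajagopal and U.~A.~Wiedemann, ``Wilson loops in heavy ion collisions and their calculation in AdS/CFT,'' JHEP {\bf 0703} (2007) 066 [arXiv:hep-ph/0612168].

\bibitem{CGG}
M.~Chernicoff, J.~A.~Garcia and A.~Guijosa, ``The energy of a moving quark-antiquark pair in an N = 4 SYM plasma,'' JHEP {\bf 0609} (2006) 068 [arXiv:hep-th/0607089].

\bibitem{PSZ}
K.~Peeters, J.~Sonnenschein and M.~Zamaklar, ``Holographic melting and related properties of mesons in a quark gluon plasma,'' Phys.\ Rev.\ D {\bf 74} (2006) 106008 [arXiv:hep-th/0606195].

\bibitem{NO}
M.~Natsuume and T.~Okamura, ``Screening length and the direction of plasma winds,'' JHEP {\bf 0709} (2007) 039 [arXiv:0706.0086].

\bibitem{CNO}
E.~Caceres, M.~Natsuume and T.~Okamura, ``Screening length in plasma winds,'' JHEP {\bf 0610} (2006) 011 [arXiv:hep-th/0607233].

\bibitem{ASZ}
S.~D.~Avramis, K.~Sfetsos and D.~Zoakos, ``On the velocity and chemical-potential dependence of the heavy-quark interaction in N = 4 SYM plasmas,'' arXiv:hep-th/0609079.

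\bibitem{LRS}
H.~Liu, K.~Rajagopal and Y.~Shi, ``Robustness and infrared sensitivity of various observables in the application of AdS/CFT to heavy ion collisions,'' JHEP {\bf 0808} (2008) 048 [arXiv:0803.3214].

\bibitem{ES}
C.~Ewerz and K.~Schade, ``Screening in strongly coupled plasmas: universal properties from strings in curved space,'' arXiv:1010.1138.

\bibitem{ZZ}
H.~Zhu and Z.-q.~Zhang, ``Flavor-resolved screening length of a moving quarkonium in a lattice-calibrated holographic QCD plasma,'' arXiv:2611.29953.

\bibitem{DGR}
O.~DeWolfe, S.~S.~Gubser and C.~Rosen, ``A holographic critical point,'' Phys.\ Rev.\ D {\bf 83} (2011) 086005 [arXiv:1012.1864].

\bibitem{FGPW}
D.~Z.~Freedman, S.~S.~Gubser, K.~Pilch and N.~P.~Warner, ``Renormalization group flows from holography: supersymmetry and a c-theorem,'' Adv.\ Theor.\ Math.\ Phys.\ {\bf 3} (1999) 363 [arXiv:hep-th/9904017].

\bibitem{BCS}
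K.~Behrndt, M.~Cvetic and W.~A.~Sabra, ``Non-extreme black holes of five dimensional N = 2 AdS supergravity,'' Nucl.\ Phys.\ B {\bf 553} (1999) 317 [arXiv:hep-th/9810227].

\bibitem{CHL}
R.-G.~Cai, S.~He and D.~Li, ``A hQCD model and its phase diagram in Einstein-Maxwell-dilaton system,'' JHEP {\bf 1203} (2012) 033 [arXiv:1201.0820].

\bibitem{CFMT}
M.~Chernicoff, D.~Fernandez, D.~Mateos and D.~Trancanelli, ``Quarkonium dissociation by anisotropy,'' JHEP {\bf 1301} (2013) 170 [arXiv:1208.2672].

\bibitem{GR}
S.~S.~Gubser and F.~D.~Rocha, ``The gravity dual to a quantum critical point with spontaneous symmetry breaking,'' Phys.\ Rev.\ Lett.\ {\bf 102} (2009) 061601 [arXiv:0807.1737].

\end{thebibliography}
\end{document}
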